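\documentclass[10pt]{amsart}

\usepackage{amssymb,amsthm,amsmath}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\numberwithin{equation}{section}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\id}{id}
\newcommand{\Cb}{\mathbb{C}}
\newcommand{\Fc}{\mathcal{F}}
\newcommand{\Ic}{\mathcal{I}}
\newcommand{\Lc}{\mathcal{L}}
\newcommand{\Oc}{\mathcal{O}}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\abs}[1]{\left|#1\right|}

\begin{document}

\title[Splitting generic analytic polyhedra]{A short proof of the splitting theorem for generic analytic polyhedra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Zimmer showed that if a bounded generic analytic polyhedron has non-compact automorphism group, then it splits as a polydisk times a complex manifold whose automorphism group is compact, and that both factors can be read off from the boundary. We prove all of this using only Montel's theorem, the maximum principle, and the inverse function theorem.
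\end{abstract}

\maketitle

\section{Introduction}

A bounded domain $\Omega \subset \Cb^d$ with many automorphisms is often determined by its boundary. The model result, due to Wong~\cite{W1977} and Rosay~\cite{R1979}, is that the ball is the only strongly pseudoconvex domain, up to biholomorphism, for which $\Aut(\Omega)$ is non-compact. This note concerns the following domains, whose boundaries are piecewise Levi-flat.

\begin{definition}
A bounded domain $\Omega \subset \Cb^d$ is a \emph{generic analytic polyhedron} if
\begin{align*}
\Omega = \{ z \in U : \abs{f_1(z)} < 1, \dots, \abs{f_N(z)} < 1\}
\end{align*}
for holomorphic functions $f_1, \dots, f_N$ on an open set $U \supset \overline{\Omega}$, and if at each $\xi \in \partial \Omega$ the differentials $d(f_i)_\xi$ of those $f_i$ with $\abs{f_i(\xi)}=1$ are linearly independent over $\Cb$.
\end{definition}

Kim~\cite{K1992} proved that a convex generic analytic polyhedron with non-compact automorphism group has the unit disk $\Delta$ as a factor. In $\Cb^2$, following work of Fu and Wong~\cite{FW2000} and of Kim and Pagano~\cite{KP2001}, the same conclusion was obtained without convexity by Kim, Krantz, and Spiro~\cite{KKS2005}, who also identified the other factor. Zimmer settled the general case:

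\begin{theorem}[{\cite[Theorem 1.6]{Z2016}}]\label{thm:main1}
Let $\Omega$ be a bounded generic analytic polyhedron with $\Aut(\Omega)$ non-compact. Then $\Omega$ is biholomorphic to $\Delta^r \times W$, where $r \geq 1$ and $W$ is a complex manifold with compact automorphism group.
\end{theorem}

The factors are described by the following objects.

\begin{definition}
The \emph{limit set} $\Lc(\Omega)$ consists of the points of $\partial \Omega$ lying in the closure of some orbit of $\Aut(\Omega)$. For $\xi \in \overline{\Omega}$ put $\Ic(\xi) = \{ i : \abs{f_i(\xi)} = 1\}$, $r(\xi) = \# \Ic(\xi)$, and
\begin{align*}
\Sc(\xi) = \left\{ \eta \in \overline{\Omega} : f_i(\eta) = f_i(\xi) \text{ for } i \in \Ic(\xi), \ \abs{f_i(\eta)} < 1 \text{ for } i \notin \Ic(\xi) \right\}.
\end{align*}
The \emph{face} $\Fc(\xi)$ is the connected component of $\xi$ in $\Sc(\xi)$.
\end{definition}

The faces partition $\overline{\Omega}$. If $\xi \in \partial \Omega$, then $r(\xi) \geq 1$ and $\Fc(\xi) \subset \partial \Omega$ is the set defined in~\cite{Z2016}. If $\xi \in \Omega$, then $r(\xi)=0$ and $\Fc(\xi) = \Omega$. It is convenient to count $\Omega$ as a face in this way.

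\begin{theorem}[{\cite[Theorem 1.9]{Z2016}}]\label{thm:main2}
Let $\Omega$ be a bounded generic analytic polyhedron. For every $\xi \in \Lc(\Omega)$ there is a biholomorphism $\Omega \to \Delta^{r(\xi)} \times \Fc(\xi)$.
\end{theorem}

\begin{proposition}[{\cite[Proposition 1.10]{Z2016}}]\label{prop:main3}
If, in addition, $\xi$ maximizes $r$ on $\Lc(\Omega)$, then $\Aut(\Fc(\xi))$ is compact.
\end{proposition}

We give short, self-contained proofs of these three statements.

\subsection{Outline of the proofs}

Suppose that automorphisms $\varphi_n$ move a point of $\Omega$ towards $\xi$. Rescaling the defining functions that have modulus one at $\xi$ produces a limit map $\Phi : \Omega \to \Delta^{r(\xi)} \times \Fc(\xi)$. Up to normalization this is Zimmer's map, and the coordinates of Lemma~\ref{lem:chart} are those of \cite[Proposition 3.1]{Z2016}. The rest of the argument differs from his in two ways.

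First, \cite{Z2016} shows that $\Phi$ is biholomorphic by embedding $\Omega$ in a large polydisk, estimating the Kobayashi metric and distance, and treating immersivity, injectivity, and the image in turn. We instead write down the inverse of $\Phi$ over each coordinate patch of the face, as a limit of the maps $\varphi_n^{-1}$ in rescaled coordinates (Lemma~\ref{lem:inverse}). Taking limits of maps together with their inverses is a classical device. It goes back to H.~Cartan (see~\cite[Chapter 5]{N1971}) and is standard in the scaling method; see~\cite{P1991, TM2004} and \cite[Section 2]{TT2009}. The point here is that it can be applied one patch at a time, although no patch need contain the limit of the $\varphi_n(\Omega)$. The local inverses agree automatically because they invert the same map.

Second, \cite{Z2016} obtains Proposition~\ref{prop:main3} from an auxiliary refinement of Theorem~\ref{thm:main2}, which rests on the Remmert--Stein theorem on characteristic decompositions~\cite{RS1960}. We need neither. The second component of $\Phi$ is $\lim \varphi_n$, and this alone places the $\Aut(\Fc(\xi))$-orbit of $\xi$ in the closure of a single $\Aut(\Omega)$-orbit.

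\subsection{Notation and conventions}

From now on $\Omega$, $U$, and $f_1, \dots, f_N$ are fixed as above.

\begin{itemize}
\item Convergence of maps is locally uniform, and automorphism groups carry the corresponding metrizable topology. If holomorphic maps $h_n$ converge to $h$ on $X$ and $x_n \to x \in X$, then $h_n(x_n) \to h(x)$.
\item By \emph{Montel's theorem} we mean that a uniformly bounded sequence of holomorphic maps from a complex manifold $X$ to $\Cb^k$ has a subsequence converging to a holomorphic map on $X$. By the diagonal argument, it is enough that each relatively compact open subset of $X$ lie in the domain of all but finitely many of the maps.
\item A point counts as a connected complex manifold, and as a ball in $\Cb^0$.
\end{itemize}

\section{Faces and local coordinates}

\begin{lemma}\label{lem:face}
Let $X$ be a connected complex manifold and $h : X \to \Cb^d$ a holomorphic map with $h(X) \subset \overline{\Omega}$. Then $h(X)$ lies in a single face. In particular, if $h(X)$ meets $\Omega$, then $h(X) \subset \Omega$.
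\end{lemma}

\begin{proof}
By the maximum principle, each $f_i \circ h$ is either a constant of modulus one or takes all its values in $\Delta$. So for any $x \in X$ the connected set $h(X)$ lies in $\Sc(h(x))$, and hence in $\Fc(h(x))$.
\end{proof}

Given $\xi \in \partial \Omega$, relabel the defining functions so that $\Ic(\xi) = \{1, \dots, r\}$, and write
\begin{align}\label{eq:notation}
f = (f_1, \dots, f_r), \qquad a = f(\xi) \in (\partial \Delta)^r, \qquad \Fc = \Fc(\xi).
\end{align}

\begin{lemma}\label{lem:chart}
For each $\eta \in \Fc$ there are an open neighborhood $\Oc \subset U$ of $\eta$ and a linear map $p : \Cb^d \to \Cb^{d-r}$ with the following properties. The map $(f,p)$ sends $\Oc$ biholomorphically onto $V \times B$, where $V$ is a neighborhood of $a$ and $B$ is a ball, and its inverse $\chi : V \times B \to \Oc$ satisfies
\begin{align*}
\chi\big( (V \cap \Delta^r) \times B \big) \subset \Omega \quad \text{and} \quad \chi\big(\{a\} \times B\big) = \Oc \cap \Fc.
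\end{align*}
In particular, $\Fc$ is a complex submanifold of $\Cb^d$, and $p : \Oc \cap \Fc \to B$ is a biholomorphism with inverse $\chi(a, \cdot)$.
\end{lemma}

\begin{proof}
Since $\Ic(\eta) = \{1, \dots, r\}$, genericity lets us choose $p$ so that $(d(f)_\eta, p)$ is invertible. The inverse function theorem gives $\Oc$, $V$, and $B$, which we take so small that $\abs{f_i} < 1$ on $\Oc$ for all $i > r$. The first inclusion then follows from the definition of $\Omega$. As $a$ lies in the closure of $V \cap \Delta^r$, the map $\chi(a, \cdot)$ sends $B$ into $\overline{\Omega}$. Its image contains $\eta$, so it lies in $\Fc$ by Lemma~\ref{lem:face}. Conversely, $f = a$ on $\Fc$, so $\Oc \cap \Fc \subset \chi(\{a\} \times B)$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main2}}\label{sec:splitting}

Let $\xi \in \Lc(\Omega)$ and keep the notation~\eqref{eq:notation}. Choose $z_0 \in \Omega$ and $\varphi_n \in \Aut(\Omega)$ with $\varphi_n(z_0) \to \xi$.

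\subsection{The limit map}

Put $a_n = f(\varphi_n(z_0)) \in \Delta^r$, so that $a_n \to a$, and define $m_n \in \Aut(\Delta^r)$ coordinatewise by
\begin{align*}
m_n(u)_j = \frac{u_j + a_{n,j}}{1 + \overline{a_{n,j}}\, u_j} \qquad (1 \leq j \leq r).
\end{align*}
Then $m_n(0) = a_n$. Since $\abs{a_j} = 1$ for all $j$, the maps $m_n$ converge on $\Delta^r$ to the constant $a$. Let
\begin{align*}
g_n = m_n^{-1} \circ f \circ \varphi_n : \Omega \to \Delta^r.
\end{align*}
By Montel's theorem, after passing to a subsequence, $g_n \to g$ and $\varphi_n \to \varphi$ on $\Omega$. We have $g(z_0) = 0$ and $\varphi(z_0) = \xi$. So $g(\Omega) \subset \Delta^r$ by the maximum principle, and $\varphi(\Omega) \subset \Fc$ by Lemma~\ref{lem:face}. We will show that
\begin{align*}
\Phi = (g, \varphi) : \Omega \to \Delta^r \times \Fc
\end{align*}
is a biholomorphism.

\subsection{Inverting the limit map}

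\begin{lemma}\label{lem:inverse}
Let $\Oc$ be as in Lemma~\ref{lem:chart}. If $\varphi^{-1}(\Oc)$ is non-empty, then $\Phi$ maps it biholomorphically onto $\Delta^r \times (\Oc \cap \Fc)$.
\end{lemma}

\begin{proof}
For $u \in \Delta^r$ with $m_n(u) \in V$ and for $b \in B$, define
\begin{align*}
\psi_n(u,b) = \varphi_n^{-1}\big( \chi(m_n(u), b) \big) \in \Omega.
\end{align*}
Since $m_n \to a$, any compact subset of $\Delta^r \times B$ lies in the domain of $\psi_n$ for large $n$. By Montel's theorem, a subsequence converges to a holomorphic map $\psi$ on $\Delta^r \times B$ with values in $\overline{\Omega}$. The limits below are taken along this subsequence.

Let $z \in \varphi^{-1}(\Oc)$. For large $n$ the point $\varphi_n(z)$ lies in $\Oc$ and satisfies $f(\varphi_n(z)) = m_n(g_n(z))$. Hence $\psi_n\big(g_n(z), p(\varphi_n(z))\big) = z$. The arguments converge to $\big(g(z), p(\varphi(z))\big) \in \Delta^r \times B$, so
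\begin{align}\label{eq:left}
\psi\big(g(z), p(\varphi(z))\big) = z \qquad \text{for all } z \in \varphi^{-1}(\Oc).
\end{align}
As $\varphi^{-1}(\Oc)$ is non-empty, $\psi$ takes a value in $\Omega$. By Lemma~\ref{lem:face}, all its values lie in $\Omega$. We may therefore pass to the limit in the identities
\begin{align*}
g_n(\psi_n(u,b)) = u, \qquad \varphi_n(\psi_n(u,b)) = \chi(m_n(u), b),
\end{align*}
which gives
\begin{align}\label{eq:right}
\Phi(\psi(u,b)) = \big(u, \chi(a,b)\big) \qquad \text{for all } (u,b) \in \Delta^r \times B.
\end{align}
Since $\chi(a, p(w)) = w$ for $w \in \Oc \cap \Fc$, equations \eqref{eq:left} and \eqref{eq:right} say that $(u,w) \mapsto \psi(u, p(w))$ is a two-sided holomorphic inverse of $\Phi : \varphi^{-1}(\Oc) \to \Delta^r \times (\Oc \cap \Fc)$.
\end{proof}

By Lemma~\ref{lem:inverse}, each patch $\Oc \cap \Fc$ is either contained in $\varphi(\Omega)$ or disjoint from it. So $\varphi(\Omega)$ is open and closed in the connected manifold $\Fc$, and thus $\varphi(\Omega) = \Fc$. The lemma therefore applies to every patch. The open sets $\Delta^r \times (\Oc \cap \Fc)$ cover $\Delta^r \times \Fc$, and $\Phi$ maps the full preimage $\varphi^{-1}(\Oc)$ of each one biholomorphically onto it. Hence $\Phi$ is a biholomorphism. \qed

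\section{Proofs of Proposition~\ref{prop:main3} and Theorem~\ref{thm:main1}}

The next lemma is Cartan's compactness criterion, stated for an arbitrary face.

\begin{lemma}\label{lem:cartan}
Let $x \in \overline{\Omega}$ and $E = \Fc(x)$. If $\Aut(E)$ is non-compact, then the closure in $\Cb^d$ of the orbit $\Aut(E) \cdot x$ contains a point $\eta$ with $r(\eta) > r(x)$.
\end{lemma}

\begin{proof}
Suppose that $r(\eta) \leq r(x)$ for every $\eta$ in the orbit closure. By continuity, such an $\eta$ has $f_i(\eta) = f_i(x)$ for $i \in \Ic(x)$. This forces $\Ic(\eta) = \Ic(x)$, so $\eta \in \Sc(x)$. Since the component $E$ is closed in $\Sc(x)$, we get $\eta \in E$.

Now take any sequence $\theta_n \in \Aut(E)$. By Montel's theorem we may assume that $\theta_n \to \theta$ and $\theta_n^{-1} \to \theta'$, where $\theta, \theta'$ are holomorphic on $E$ with values in $\overline{\Omega}$. We have just seen that $\theta(x), \theta'(x) \in E$, so both maps send $E$ into $E$ by Lemma~\ref{lem:face}. Passing to the limit in $\theta_n \circ \theta_n^{-1} = \theta_n^{-1} \circ \theta_n = \id$ shows that $\theta \in \Aut(E)$. Thus $\Aut(E)$ is compact.
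\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:main3}]
Take $z_0$, $\varphi_n$, and $\Phi = (g,\varphi)$ from Section~\ref{sec:splitting}, and recall that $\Phi(z_0) = (0,\xi)$. For $\theta \in \Aut(\Fc)$ let $\widehat{\theta} = \Phi^{-1} \circ (\id \times \theta) \circ \Phi \in \Aut(\Omega)$. Then
\begin{align*}
\theta(\xi) = \varphi\big(\widehat{\theta}(z_0)\big) = \lim_{n \to \infty} \big(\varphi_n \circ \widehat{\theta}\,\big)(z_0).
\end{align*}
So the orbit $\Aut(\Fc) \cdot \xi$, and hence its closure, lies in the closed set
\begin{align*}
\overline{\Aut(\Omega) \cdot z_0} \cap \partial \Omega \subset \Lc(\Omega).
\end{align*}
Since $r(\eta) \leq r(\xi)$ for all $\eta \in \Lc(\Omega)$, Lemma~\ref{lem:cartan} shows that $\Aut(\Fc)$ is compact.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main1}]
Lemma~\ref{lem:cartan}, applied to a point $x \in \Omega$, shows that $\Lc(\Omega)$ is non-empty. Choose $\xi \in \Lc(\Omega)$ with $r(\xi)$ maximal. By Theorem~\ref{thm:main2} and Proposition~\ref{prop:main3}, we can take $r = r(\xi) \geq 1$ and $W = \Fc(\xi)$.
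\end{proof}

\end{document}
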